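# Surface Plasmon Dynamics in Metal Nanoparticles: Exact Solution for Resonant *d*-Hole Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the model in which *d*-holes in a noble-metal nanoparticle of radius $R$ scatter resonantly with the dipole surface plasmon. In the rotating-wave approximation we obtain the absorption spectrum and the hole Green function exactly, with all vertex corrections and for any distribution of the conduction electrons. The size-dependent many-body effect proves to be the noise of Pauli blocking, and the hole spectrum has two lines instead of one. We then find the complete $R^{-3}$ term of the absorption in closed form. The existing self-consistent theory contains only part of it. At the interband threshold, charge conservation cancels about half of that part, and the shot noise of the pump can reverse its sign.

---

In small Cu and Au particles the surface plasmon (SP) resonance lies close to the threshold $\Delta$ for transitions from the *d*-band to the Fermi level [1]. Its lineshape is therefore sensitive to the occupation of the conduction states, and pump-probe experiments use it to follow the cooling of hot electrons [2,3]. How this lineshape depends on particle size is a many-body question, because the SP is both the object being probed and the carrier of an interaction between electrons.

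Shahbazyan, Perakis and Bigot [4] showed that a *d*-hole can scatter into the conduction band by emitting a SP, at a rate proportional to $R^{-3}$. They inserted the imaginary part of the lowest-order self-energy into the interband susceptibility and solved for the absorption self-consistently. The same scheme was used to predict size-induced changes of the differential transmission [5]. Later work added higher multipoles to the lowest-order hole decay rate [6], and related the slow relaxation at resonance to the temperature dependence of the SP position and width [7]. To our knowledge, the dipole problem of Ref. [4] has not been taken beyond its original approximation.

In this paper we solve that problem to all orders and derive the full leading size correction to the pump-probe signal. We use two facts known in cavity electrodynamics: empty and doubly occupied two-orbital sites decouple from the field [8], and a single excitation shared by many emitters is a linear problem [9]. The result is an average of spectra over slow fluctuations, as in theories of thermal shape broadening in clusters [10] and of disordered polaritons [11]. Here the fluctuating variables are the electron occupation numbers.

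Consider spheres that occupy a fraction $p\ll1$ of a medium with dielectric constant $\epsilon_m$, and set $\hbar=k_B=1$. We write the absorption coefficient as

$$\alpha(\omega)=-9p\,\frac{\omega}{c}\,\epsilon_m^{3/2}\,\mathrm{Im}\,F(\omega).\tag{1}$$

As in Ref. [4], we keep the dipole channel and vertical transitions only. Transition $j$ (spin included) has energy $\omega_j=E_j^c-E_j^d$ and dipole moment $\mathbf d_j=d_j\mathbf u_j$, where $\mathbf u_j$ is a real unit vector. It has a width $\gamma_j>0$ due to all other processes. Its coupling to the SP is $\lambda_j=3d_j^2/R^3$.

The rest of the response is contained in $\epsilon_0=\epsilon_b-\omega_p^2/[\omega(\omega+i\gamma_s)]+2\epsilon_m$. Here $\epsilon_b$ is the nonresonant background, and $\epsilon_0''\equiv\mathrm{Im}\,\epsilon_0>0$. In this notation the equations of Ref. [4] are $F=1/\tilde\epsilon$, with

$$\tilde\epsilon=\epsilon_0+\frac13\sum_j\frac{(1-f_j)\lambda_j}{\omega_j-\omega-i\gamma_j-i\gamma_j^h},\qquad \gamma_j^h=-\lambda_jf_j\,\mathrm{Im}\frac1{\tilde\epsilon},\tag{2}$$

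where $f_j$ is the mean occupation of conduction level $j$.

Let $c_j$ and $v_j$ annihilate conduction and *d*-electrons, and let $\mathbf P=\sum_j\mathbf d_jv_j^\dagger c_j$. In the rotating-wave approximation (RWA) the Hamiltonian is

$$H=\sum_j\big(E_j^cc_j^\dagger c_j+E_j^dv_j^\dagger v_j\big)+w\,\mathbf P^\dagger\!\cdot\mathbf P+\sum_k\big[\nu_k\mathbf b_k^\dagger\!\cdot\mathbf b_k+\kappa_k(\mathbf b_k^\dagger\!\cdot\mathbf P+\mathbf P^\dagger\!\cdot\mathbf b_k)\big].\tag{3}$$

The bosons represent the damped plasmon of the conduction electrons. Their parameters are fixed by

$$W_0(\omega)\equiv w+\sum_k\frac{\kappa_k^2}{\omega-\nu_k+i0}=\frac{3}{R^3\epsilon_0(\omega)}.\tag{4}$$

The real constant $w$ contains the instantaneous interaction and the smooth negative-frequency part of $1/\epsilon_0$, taken at the probe frequency. Dressing $W_0$ with interband bubbles gives the surface-induced potential of Ref. [4]. A probe field $\mathbf E_0$ enters the interaction terms through $\mathbf P\to\mathbf P+\mathbf P_0$, with $\mathbf P_0=-\epsilon_mR^3\mathbf E_0$. This reproduces the internal field $3\epsilon_m\mathbf E_0/\epsilon_0$ of the bare sphere.

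The Hamiltonian conserves $c_j^\dagger c_j+v_j^\dagger v_j$ for *every* $j$. It also conserves the total number of *d*-holes and bosons. For electron temperatures $T\ll\Delta$ we take that number to be zero before the probe arrives. The initial state is then a mixture of eigenstates $|n\rangle$, labeled by the pattern of conduction occupations $n_j=0,1$. We allow any distribution of patterns and denote the average over it by $\langle\cdots\rangle$. Transition $j$ is open if $h_j\equiv1-n_j=1$, and is blocked otherwise.

To first order in the probe, $|n\rangle$ mixes only with the states $c_j^\dagger v_j|n\rangle$ and $\mathbf b_k^\dagger|n\rangle$. Their amplitudes $x_j$ and $\mathbf y_k$ obey the closed equations

$$(\omega_j-\omega-i\gamma_j)x_j=h_j\,\mathbf d_j\!\cdot\mathbf E,\qquad(\omega-\nu_k+i0)\mathbf y_k=\kappa_k(\mathbf P+\mathbf P_0).\tag{5}$$

Here $\mathbf P=\sum_j\mathbf d_jx_j$, and $\mathbf E=-w(\mathbf P+\mathbf P_0)-\sum_k\kappa_k\mathbf y_k$ is the internal field. Eliminating $\mathbf y_k$ gives $\mathbf E=-W_0(\mathbf P+\mathbf P_0)$. Eliminating $x_j$ then gives $\mathbf E=3\epsilon_mM^{-1}\mathbf E_0$, with the $3\times3$ matrix

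$$M=\epsilon_0+\sum_jh_jA_j,\qquad A_j=a_j\mathbf u_j\mathbf u_j^{T},\qquad a_j=\frac{\lambda_j}{\omega_j-\omega-i\gamma_j}.\tag{6}$$

By continuity of the potential at the surface, the dipole seen from outside is $R^3(\mathbf E_0-\mathbf E)$. Averaging over orientations and patterns, we obtain Eq. (1) with

$$F(\omega)=\tfrac13\big\langle\mathrm{tr}\,M^{-1}\big\rangle.\tag{7}$$

*Equation (7) is exact for the Hamiltonian (3), at any size and for any electron distribution.* The usual Mie result is obtained by averaging $M$ before inverting it. The whole many-body effect is therefore due to fluctuations of Pauli blocking.

For independent occupations the average factorizes. Since $\mathrm{Im}\,a_j\ge0$, we have $\mathrm{Im}\,M\ge\epsilon_0''$. Hence $1/\det M=i\pi^{-3}\int d^6z\,e^{iz^\dagger Mz}$, where $z$ is a complex three-vector, and the integral converges. Also $\mathrm{tr}\,M^{-1}=[(\mathrm{tr}M)^2-\mathrm{tr}M^2]/(2\det M)$. Introducing $D_{ab}=-i\partial/\partial Z_{ba}$ and $\Phi(Z)=\langle e^{i\,\mathrm{tr}ZM}\rangle$, we find

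$$F=\frac{i}{6\pi^3}\int d^6z\,\big[(\mathrm{tr}D)^2-\mathrm{tr}D^2\big]\Phi(Z)\Big|_{Z=zz^\dagger},\qquad
\Phi=e^{i\epsilon_0\mathrm{tr}Z}\prod_j\big[f_j+(1-f_j)e^{i\,\mathrm{tr}ZA_j}\big].\tag{8}$$

To fix the electron number at $N$, multiply the first term in each factor by an auxiliary variable $q$, take the coefficient of $q^N$, and normalize it to unity at $Z=0$.

The *d*-hole Green function follows in the same way. Remove a *d*-electron from level $j$, measure its energy $E$ by $\omega=E_j^c-E$, and omit the extraneous width of this one level. If $n_j=0$, both orbitals are now empty and the state is stationary. If $n_j=1$, the state is an excited pair $j$ in the presence of the other open transitions. Its amplitude obeys $(\omega-\omega_j)x_j=1-\mathbf d_j\cdot\mathbf E$, with $\mathbf E=-3R^{-3}M^{-1}\mathbf d_jx_j$. Thus, exactly,

$$G_j(\omega)=\frac{1-f_j}{\omega-\omega_j+i0}+\left\langle\frac{n_j}{\omega-\omega_j-\lambda_j\,\mathbf u_j\!\cdot M^{-1}\mathbf u_j}\right\rangle.\tag{9}$$

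The spectrum has two components. One has weight $1-f_j$ and is not damped by the SP at all. The other has weight $f_j$, and for large $R$ it is a shifted line of half-width $-\lambda_j\mathrm{Im}F$. The rate $\gamma_j^h$ in Eq. (2) is the weighted mean of these two widths.

We next expand Eq. (7) in the inverse volume. Assume cubic symmetry, so that $\langle M\rangle$ is the scalar $\epsilon_{sp}=\epsilon_0+\frac13\sum_j(1-f_j)a_j$. Put $\delta M=M-\epsilon_{sp}$ and $K_r=\frac13\langle\mathrm{tr}\,\delta M^r\rangle$. The identity

$$M^{-1}=\sum_{r=0}^3\frac{(-\delta M)^r}{\epsilon_{sp}^{r+1}}+\frac{\delta M^4M^{-1}}{\epsilon_{sp}^4},$$

together with $\|M^{-1}\|\le1/\epsilon_0''$, gives for any distribution

$$\left|F-\frac1{\epsilon_{sp}}-\frac{K_2}{\epsilon_{sp}^3}+\frac{K_3}{\epsilon_{sp}^4}\right|\le\frac{\langle\|\delta M\|^4\rangle}{\epsilon_0''\,|\epsilon_{sp}|^4}.\tag{10}$$

For independent occupations,

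$$K_2=\tfrac13\sum_jf_j(1-f_j)a_j^2,\qquad K_3=\tfrac13\sum_jf_j(1-f_j)(2f_j-1)a_j^3.\tag{11}$$

To estimate the remainder, bound the norm by the Frobenius norm and let $S=\sum_jf_j(1-f_j)|a_j|^2$. Each of the three pairings of the four indices contributes at most $S^2$. The terms with four equal indices contribute at most $S\max|a_j|^2$. At fixed widths and temperature, $a_j=O(R^{-3})$ and $\sum_jf_j(1-f_j)=O(R^3)$. Hence $K_2=O(R^{-3})$, while $K_3$ and the remainder are $O(R^{-6})$.

The effective dielectric function $1/F$ is therefore shifted by $\delta\epsilon=-K_2/\epsilon_{sp}$. Expanding Eq. (2) gives instead $\delta\epsilon=-iK_2\,\mathrm{Im}(1/\epsilon_{sp})$. So the theory of Ref. [4] yields the dissipative half of the leading term for a particle whose levels are occupied independently. Restoring the real part of the self-energy would repair this order but not the next. The $a_j^3$ term would then carry the weight $f_j^2(1-f_j)$, which differs from that in Eq. (11) by a vertex correction.

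Before using these results, we examine two simplifications made in Eq. (3). The first is the RWA. With counter-rotating terms the pattern is still conserved, and each open transition is a two-level system with dipole $\mathbf d_j\sigma^x_j$. In the imaginary-time cumulant expansion, each sum over $j$ gives a factor $R^3$ and each interaction line a factor $R^{-3}$. For a given pattern, the only $R^{-3}$ correction to the bubble is thus the fourth cumulant of $\sigma_j^x$, with two legs joined by the screened interaction $W=3/(R^3\epsilon_{sp})$.

For $\tau_1>\tau_2>\tau_3>\tau_4$ and $T\ll\omega_j$, this cumulant equals $-2e^{-\omega_j(\tau_1+\tau_2-\tau_3-\tau_4)}$. Summed over orderings, its Fourier transform at Matsubara frequencies $(\nu,-\nu,\nu',-\nu')$ is $-2(\omega_j^{-1}-\partial_{\omega_j})\chi_\nu\chi_{\nu'}$, where $\chi_\nu=2\omega_j/(\omega_j^2+\nu^2)$. Closing the loop with $-d_j^2W/2$ gives

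$$\delta\chi_\nu=d_j^2\,T\sum_{\nu'}W(i\nu')\big(\omega_j^{-1}-\partial_{\omega_j}\big)\chi_\nu\chi_{\nu'}.\tag{12}$$

This is a combination of $\chi_\nu$ and $\partial_{\omega_j}\chi_\nu$ with real coefficients that do not depend on $\nu$. It only renormalizes $d_j^2$ and $\omega_j$, and has no SP pole in the probe frequency. With renormalized parameters and the antiresonant term included in $a_j$, the $R^{-3}$ result therefore holds beyond the RWA.

The second simplification is that the pattern is frozen. Suppose that a Markovian reservoir fills level $j$ at the rate $\Gamma_jf_j$ and empties it at the rate $\Gamma_j(1-f_j)$. The amplitudes in Eq. (5) become functions of the pattern and obey a stochastic Liouville equation [12]. In the orthonormal basis $|0\rangle=1$, $|j\rangle=\delta h_j/\sqrt{f_j(1-f_j)}$ of functions of $h_j$, the jumps are generated by $-L_j$, with $L_j=\mathrm{diag}(0,\Gamma_j)$.

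In Eq. (5), $\omega$ is then replaced by $\omega+iL$, where $L=\sum_jL_j$. The exception is a jump of level $j$ itself, which destroys $x_j$ and simply adds $\Gamma_j/2$ to $\gamma_j$. The exact solution becomes

$$F=\tfrac13\mathrm{tr}\,\langle0|\hat M^{-1}|0\rangle,\qquad\hat M=\epsilon_0(\omega+iL)+\sum_jh_jA_j(\omega+iL-iL_j).\tag{13}$$

The operator $\hat M$ connects $|0\rangle$ only to the states $|j\rangle$, with matrix elements $\sqrt{f_j(1-f_j)}A_j(\omega)$. Its diagonal element in $|j\rangle$ is $\epsilon_{sp}(\omega+i\Gamma_j)+O(R^{-3})$. To leading order, one of the three factors $1/\epsilon_{sp}$ in the $K_2$ term is therefore evaluated at $\omega+i\Gamma_j$. Near threshold $\epsilon_{sp}$ varies on the scale $\pi T\gtrsim0.08$ eV, whereas $\Gamma_j\sim0.01$ eV [4]. We neglect this shift below.

Let us now turn to the pump-probe signal after the electrons have thermalized. We take a flat *d*-band and level-independent $\lambda$ and $\gamma$. The conduction levels have a uniform density $g\propto R^3$, with $g\gamma\gg1$ and $gT\gg1$, and we drop corrections of order $T/\Delta$. The standard integral of the Fermi function gives

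$$\epsilon_{sp}=\epsilon_1(\omega)-s\big[\ln T+\psi(\tfrac12+\zeta)\big],\qquad\zeta=\frac{\gamma-i(\omega-\Delta-\mu)}{2\pi T}.\tag{14}$$

Here $\psi$ is the digamma function, $\mu$ is the chemical potential measured from $E_F$, and $\epsilon_1$ does not depend on $T$ or $\mu$. The constant $s=\lambda g/3$ is independent of size; $\pi s$ is the height of the interband step in $\epsilon_{sp}''$. Using $f(1-f)=T\partial_\mu f$ in Eq. (11), we find

$$K_2=\lambda T\,\partial_\mu^2\epsilon_{sp}=\frac{3s^2\psi''}{4\pi^2gT}.\tag{15}$$

The occupations in a real particle are not independent, however. A particle in an insulating matrix has a fixed electron number $N$, and the spread of its electronic energy $U$ is set by the pump. Both facts enter at order $R^{-3}$. We include them by the ensemble expansion of Lebowitz, Percus and Verlet [13]. This step makes the usual assumption that thermalized averages are smooth functions of $N$ and $U$; it does not follow from the bound (10) alone.

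Two narrow ensembles with equal means give values of $F$ that differ by one half of the Hessian of $F_0=1/\epsilon_{sp}$, contracted with the difference of their covariance matrices. Measure $N$ and $U$ from the neutral ground state, with level energies counted from $E_F$. To leading order $N=g\mu$ and $U=\pi^2gT^2/6+g\mu^2/2$. At $\mu=0$, with heat capacity $C=\pi^2gT/3$, this gives

$$\partial_N^2F_0=\frac{\partial_\mu^2F_0}{g^2}-\frac{\partial_TF_0}{gC},\qquad\partial_U^2F_0=\frac{(\partial_T^2-T^{-1}\partial_T)F_0}{C^2}.\tag{16}$$

Independent thermal occupations have $\mathrm{Var}\,N=gT$, $\mathrm{Var}\,U=CT^2$ and no cross-correlation. The actual ensemble has $\mathrm{Var}\,N=0$ and $\mathrm{Var}\,U=(1+\eta)CT^2$, which defines $\eta$. We define its temperature by the canonical relation $\langle U\rangle=\pi^2gT^2/6-T/2$. This absorbs the term $(T/2C)\partial_TF_0$ that comes from $\partial_N^2F_0$, and leaves

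$$F=F_0+\frac{K_2}{\epsilon_{sp}^3}-\frac{T}{2g}\partial_\mu^2F_0+\frac{\eta}{2C}\big(T^2\partial_T^2-T\partial_T\big)F_0+O(R^{-6}).\tag{17}$$

From Eq. (14), the required derivatives are

$$\partial_\mu\epsilon_{sp}=-\frac{is\psi'}{2\pi T},\qquad T\partial_T\epsilon_{sp}=-s(1-\zeta\psi'),\qquad(T^2\partial_T^2-T\partial_T)\epsilon_{sp}=s(2-3\zeta\psi'-\zeta^2\psi'').$$

Substituting them, we obtain the complete leading size correction,

$$F=\frac1{\epsilon_{sp}}+\frac1{4\pi^2gT}\left[\frac{s^2B_3}{\epsilon_{sp}^3}+\frac{sB_2}{\epsilon_{sp}^2}\right]+O(R^{-6}),\tag{18}$$

$$B_3=3\psi''+\psi'^2+12\eta(1-\zeta\psi')^2,\qquad B_2=\tfrac12\psi''-6\eta\,(2-3\zeta\psi'-\zeta^2\psi'').\tag{19}$$

All polygamma functions are taken at $\frac12+\zeta$, with $\mu=0$. Of these terms, Eq. (2) contains only $3\psi''$, and only in its dissipative form.

In equilibrium $\eta=0$. After the pump, $\eta$ reflects the discreteness of the absorbed energy; it is well known that even one photon heats a small cluster appreciably [14]. For a coherent pump of frequency $\Omega$ and linear absorption, the number of photons absorbed by a particle is Poissonian, with mean $\bar n$. Before the electrons lose energy to the lattice, which is at temperature $T_l$, we have

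$$\bar n\Omega=\frac{\pi^2g}{6}(T_0^2-T_l^2),\qquad\mathrm{Var}\,U=C(T_l)T_l^2+\bar n\Omega^2,$$

where $T_0$ is the initial hot-electron temperature. Therefore

$$\eta=\frac{\Omega}{2T_0}\left(1-\frac{T_l^2}{T_0^2}\right)-1+\frac{T_l^3}{T_0^3}.\tag{20}$$

This is independent of size and is typically large. For $\Omega=2$ eV and the temperatures $T_0=800$ K and $T_l=300$ K of Ref. [4], $\eta\simeq11.5$.

The consequences are clearest at $\omega=\Delta$ and $\gamma\ll2\pi T$, where $\psi'=\pi^2/2$ and $\psi''\simeq-16.83$. Equation (18) gives

$$\delta\epsilon=\frac{s}{4\pi^2gT}\left[8.4+12\eta+(26.1-12\eta)\frac{s}{\epsilon_{sp}}\right].\tag{21}$$

Equation (2) would put $50.5\,i\,\mathrm{Im}(s/\epsilon_{sp})$ in the square bracket. In equilibrium, charge conservation thus reduces the size-dependent change in damping by nearly one half. For $\eta>2.2$ this change has the *opposite sign* to that given by Eq. (2).

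The magnitudes can be compared without knowing $\epsilon_1$. At threshold $\epsilon_{sp}''\ge\pi s/2$, so $s/\epsilon_{sp}$ lies in the disk of radius $1/\pi$ centered at $-i/\pi$. Equation (2) then gives $|\delta\epsilon|\le0.82\,s/gT$, whereas Eq. (21) with $\eta=11.5$ gives $|\delta\epsilon|\ge2.9\,s/gT$. For Cu with $R=2.5$ nm, the free-electron value $g\simeq1.2\times10^3\ \mathrm{eV}^{-1}$ gives $gT_0\simeq82$ and $\bar n\simeq4$. Relative to the thermal change $s\ln(T_0/T_l)$ of $\epsilon_{sp}$, the correction is about 4–6%, compared with at most about 1% from Eq. (2).

The photon-noise part of the signal can be followed in time within the two-temperature model, $\dot U=-\mathcal G(T-T_l)$, with $T_l$ fixed. This equation is autonomous, so a change of the initial energy $U_0$ only shifts the cooling curve in time: $F_0(t;U_0)=\phi(t-\theta(U_0))$. Here $\theta'=1/[\mathcal G(T_0-T_l)]$ and $\theta''=-\theta'^2/\tau_0$, with $\tau_0=C(T_0)/\mathcal G$. It follows that $\partial_{U_0}^2F_0=\theta'^2(\ddot F_0+\dot F_0/\tau_0)$. Multiplying by half the photon-noise variance $\bar n\Omega^2$ gives

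$$\delta F(\omega,t)=\frac1{8\bar n}\left(1+\frac{T_l}{T_0}\right)^2\big(\tau_0^2\ddot F_0+\tau_0\dot F_0\big).\tag{22}$$

At each probe frequency, this part of the size dependence is obtained by differentiating the large-particle signal. At long delays that signal decays with the time constant $\tau_0T_l/T_0$. For the parameters above, Eq. (22) then raises its amplitude by about 26%. At fixed $T_0$ the correction is proportional to $\Omega/R^3$. It can therefore be separated from other size effects by changing the pump photon energy at constant absorbed energy.

In conclusion, we have obtained the exact absorption spectrum and hole Green function for resonant *d*-hole scattering with the dipole SP, and have traced the effect to fluctuations of Pauli blocking. The earlier self-consistent theory captures one part of the leading size correction. The remaining parts, due to the reactive self-energy, charge conservation and pump shot noise, are of the same order in $R$ and can change both its magnitude and its sign. Our results concern the dipole channel. Higher multipoles [6] and other surface processes, which may be larger in real particles, enter only through $\gamma_j$, $\gamma_s$ and $\mathcal G$, and we have made no fit to experimental data.

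---

[1] U. Kreibig and M. Vollmer, *Optical Properties of Metal Clusters* (Springer, Berlin, 1995).

[2] J.-Y. Bigot, J.-C. Merle, O. Cregut, and A. Daunois, Phys. Rev. Lett. **75**, 4702 (1995).

[3] M. Perner *et al.*, Phys. Rev. Lett. **78**, 2192 (1997).

[4] T. V. Shahbazyan, I. E. Perakis, and J.-Y. Bigot, Phys. Rev. Lett. **81**, 3120 (1998).

[5] T. V. Shahbazyan and I. E. Perakis, Phys. Rev. B **60**, 9090 (1999); Chem. Phys. **251**, 37 (2000).

[6] T. V. Shahbazyan, Nano Lett. **13**, 194 (2013).

[7] G. Weick, D. Weinmann, G.-L. Ingold, and R. A. Jalabert, Europhys. Lett. **78**, 27002 (2007).

[8] M. Cirio, N. Shammah, N. Lambert, S. De Liberato, and F. Nori, arXiv:1811.08682; see also *Localization and spectrum of quasiparticles in a disordered fermionic Dicke model*, arXiv:2305.01664.

[9] R. Houdré, R. P. Stanley, and M. Ilegems, Phys. Rev. A **53**, 2711 (1996); M. A. Zeb, Phys. Rev. A **106**, 063720 (2022).

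[10] J. M. Pacheco and R. A. Broglia, Phys. Rev. Lett. **62**, 1400 (1989).

[11] T. Gera and K. L. Sebastian, arXiv:2202.06643; C. Climent, J. E. Subotnik, and A. Nitzan, arXiv:2310.13860.

[12] R. Kubo, J. Math. Phys. **4**, 174 (1963).

[13] J. L. Lebowitz, J. K. Percus, and L. Verlet, Phys. Rev. **153**, 250 (1967). For the canonical thermodynamics of small metal particles, see R. Denton, B. Mühlschlegel, and D. J. Scalapino, Phys. Rev. B **7**, 3589 (1973).

[14] See, e.g., A. Arbouet *et al.*, Phys. Rev. Lett. **90**, 177401 (2003).
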